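\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}
\title{The lowest zero of an $L$-function without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M41, 30C85}
\keywords{Automorphic $L$-functions, low-lying zeros, gaps between zeros, harmonic measure}

\begin{abstract}
On the generalized Riemann hypothesis, an $L$-function of fixed degree and analytic conductor $C$ has a zero of height $O(1/\log\log C)$. The unconditional bound, which goes back to Littlewood and Siegel, is $O(1/\log\log\log C)$. We prove unconditionally that almost all Dirichlet twists of a cuspidal representation of $\mathrm{GL}(m)$, for any $m$, have a zero of height at most $(\frac{\pi}{4}+o(1))/\log\log C$. No zero-density estimate is used, and the method also applies to symmetric powers, to very thin families, and to the Riemann zeta-function in intervals of length $\exp((\log T)^{\varepsilon})$. These results follow from a criterion for a single $L$-function. We show that the constant $\frac{\pi}{4}$ in this criterion is best possible.
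\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma\le\gamma'$ be consecutive ordinates of nontrivial zeros of the Riemann zeta-function. In 1924, Littlewood \cite{L} showed that $\gamma'-\gamma\ll 1/\log\log\log\gamma$. Later work has affected only the constant, and Hall and Hayman \cite{HH} obtained
\begin{equation}\label{HH}
\gamma'-\gamma\le \Big(\frac{\pi}{2}+o(1)\Big)\frac{1}{\log\log\log \gamma}.
\end{equation}
The Riemann hypothesis removes one logarithm: under that assumption, Goldston and Gonek \cite{GG} proved that $\gamma'-\gamma\le(\pi+o(1))/\log\log\gamma$. For most heights in a long interval $[T,T+H]$, much more is known unconditionally from the work of Selberg \cite{S1}, Karatsuba \cite{Ka} and Korolev \cite{Ko}. Their arguments use mean values of $\zeta(s)$ and need $H$ to exceed a fixed power of $T$. Our first result has no such restriction.

\begin{theorem}\label{thm1}
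Fix positive numbers $\lambda,\alpha,\beta$ with
\begin{equation}\label{range}
\alpha+\beta<1-\frac{\pi}{4\lambda}.
\end{equation}
Let $H$ be sufficiently large and let $T\ge H$. For all $t\in[T,T+H]$ outside a set of measure at most $H\exp(-(\log H)^\beta)$, there are at least $(\log H)^\alpha$ zeros of $\zeta(s)$ with
\[
|\gamma-t|\le \frac{\lambda}{\log\log H}.
\]
\end{theorem}

Zeros are always counted with multiplicity. Already for $H=\exp((\log T)^\varepsilon)$, Theorem \ref{thm1} gives the conditional order $1/\log\log T$ at almost every height.

\smallskip

Our main concern is the corresponding question at a prescribed height. Carneiro, Chandee and Milinovich \cite[Theorem 7]{CCM} showed, on the generalized Riemann hypothesis (GRH), that an $L$-function of fixed degree and analytic conductor $C$ has a zero with
\begin{equation}\label{CCM}
|\gamma|\le \Big(\frac{1}{2}+\vartheta+o(1)\Big)\frac{\pi}{\log\log C},
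\end{equation}
where $\vartheta$ is the exponent towards the Ramanujan conjecture. Without GRH one has only $|\gamma|\ll1/\log\log\log C$. This is due to Siegel \cite{Si} for Dirichlet $L$-functions and to Zhao \cite{Z} in general.

\smallskip

For most members of a family one can do better when a zero-density estimate is available close to the critical line; see \cite{S2,Ho,BT} for such estimates. They require the family to be large in comparison with the conductor, and they are not known for the Dirichlet twists of a form of high degree. In such families the one-level density of the zeros can still be computed unconditionally for test functions of small Fourier support (compare \cite{RS,ST}). However, it then involves the test function at complex points, and so it does not by itself locate any zero. We prove the following.

\begin{theorem}\label{thm2}
Let $\pi$ be a unitary cuspidal representation of $\mathrm{GL}(m)$ over $\mathbb{Q}$, and fix positive $\lambda,\alpha,\beta$ satisfying \eqref{range}. Let $q$ be sufficiently large and coprime to the conductor of $\pi$. For all but at most $q\exp(-(\log q)^\beta)$ primitive characters $\chi$ modulo $q$, the function $L(s,\pi\otimes\chi)$ has at least $(\log q)^\alpha$ nontrivial zeros with
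\[
|\gamma|\le\frac{\lambda}{\log\log q}.
\]
\end{theorem}

Thus \eqref{CCM} holds with $\vartheta=0$, unconditionally, for all but $q\exp(-(\log q)^{1/2-\varepsilon})$ twists, and almost all twists satisfy it with the constant halved. For large $m$ we know of no earlier improvement on the triple logarithm in this family.

\smallskip

Both theorems are deduced in Section \ref{families} from Theorem \ref{criterion}. That result says that square-root cancellation over the primes up to $X$ forces a zero of height at most $(\frac{\pi}{4}+o(1))/\log\log X$. Its proof carries smallness along a thin horizontal rectangle, which is the idea of Littlewood and Siegel. The additions are a long sum over primes, controlled only through a weighted average, and a device that allows zeros inside the rectangle.

\smallskip

One expects the lowest zero to have height about $1/\log C$, and it is natural to ask whether a better use of the same information would show this. In Section \ref{optimal} we prove that it would not. We construct Dirichlet series with a functional equation whose sums over primes vanish identically up to a power of $C$, and which have no zero below $(\frac{\pi}{4}-\varepsilon)/\log\log C$. These examples are not automorphic. We also stress that neither \eqref{HH} nor \eqref{CCM} is improved here for every individual $L$-function: Theorems \ref{thm1} and \ref{thm2} allow exceptions.

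\section{$L$-functions and harmonic measure}

Write $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, and let $\Lambda(n)$ be the von Mangoldt function. For $m\ge1$, let $\cS_m$ be the class of Dirichlet series $L(s)$, with first coefficient $1$, that have the following properties.
\begin{enumerate}
\item[(i)] The series converges absolutely and does not vanish for $\re s>1$. The coefficients of $-L'/L(s)=\sum_n\Lambda_L(n)n^{-s}$ satisfy $|\Lambda_L(n)|\le m\,n\,\Lambda(n)$.
\smallskip
\item[(ii)] There is a factor $L_\infty(s)=N^{s/2}\prod_{j=1}^d\Gamma_{\mathbb R}(s+\mu_j)$, with $N\ge1$, $0\le d\le m$ and $\re\mu_j\ge-\frac12$, such that $\Xi(s)=L_\infty(s)L(s)$ is meromorphic of order at most $1$. It has at most $2m$ poles, counted with multiplicity, all on the lines $\re s=0$ and $\re s=1$.
\smallskip
\item[(iii)] We have $\Xi(s)=\epsilon\,\overline{\Xi(1-\bar s)}$ with $|\epsilon|=1$.
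\end{enumerate}
This class contains the Dedekind zeta-functions of degree at most $m$ and the $L$-functions of unitary cuspidal representations of $\mathrm{GL}(m)$ over $\mathbb{Q}$; see \cite[Chapter 5]{IK} and \cite[Section 2]{RS}. It is stable under $L(s)\mapsto L(s+it)$ for real $t$.

\smallskip

The zeros $\rho$ of $\Xi$ lie in $0\le\re s\le1$, and we write $\gamma=\im\rho$. Let $N(h,L)$ be the number of zeros with $|\gamma|\le h$, and put
\[
C(L)=N\prod_{j=1}^d(|\mu_j|+3),\qquad A(v,L)=\sum_{n\le v}\frac{\Lambda_L(n)}{\sqrt n}.
\]
We denote by $\cS_m^*$ the set of $L\in\cS_m$ for which $\Xi$ has no pole with $|\im s|\le1$. Throughout, $s=\frac12+w$ and $w=x+iy$.

\begin{lemma}\label{partial}
Let $L\in\cS_m^*$ and $\ell=\log C(L)\ge1$. Then $N(1,L)\ll\ell$. For $|x|\le3$ and $|y|\le\frac12$, we have
\begin{equation}\label{pf}
\frac{\Xi'}{\Xi}(s)=\sum_{|\gamma|\le1}\frac{1}{s-\rho}+O(\ell),
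\end{equation}
and, if also $x>0$,
\begin{equation}\label{stirling}
\frac{L_\infty'}{L_\infty}(s)=\frac{\ell}{2}+O\Big(\frac1x\Big).
\end{equation}
The implied constants depend only on $m$.
\end{lemma}

\begin{proof}
The estimate \eqref{stirling} follows from $\Gamma'/\Gamma(z)=\log(z+1)-1/z+O(1)$, valid for $\re z>0$. Let $\Xi_0$ be the entire function obtained on multiplying $\Xi$ by $s-\omega$ for each pole $\omega$. By (i) and \eqref{stirling}, we have $\Xi_0'/\Xi_0(3)\ll\ell$. Hadamard's factorization and (iii) give $\re\Xi_0'/\Xi_0(s)=\sum_\rho\re(s-\rho)^{-1}$. Taking $s=3$, we find that $\sum_\rho(1+\gamma^2)^{-1}\ll\ell$. This bounds $N(1,L)$, and \eqref{pf} follows from
\[
\frac{\Xi_0'}{\Xi_0}(s)-\frac{\Xi_0'}{\Xi_0}(3)=\sum_\rho\Big(\frac1{s-\rho}-\frac1{3-\rho}\Big).\qedhere
\]
\end{proof}

The next lemma is the two-constants theorem for a rectangle, of the kind used by Siegel \cite{Si}.

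\begin{lemma}\label{rectangle}
Let $F$ be holomorphic on the rectangle $x_0\le x\le x_1$, $|y|\le h$. Suppose that $|F|\le B$ on the rectangle and that $|F|\le Be^{-U}$ on its right side, where $U\ge0$. Then, on the whole rectangle,
\[
\log|F(w)|\le\log B-U\,\frac{\sinh(\pi(x-x_0)/2h)}{\sinh(\pi(x_1-x_0)/2h)}\,\cos\frac{\pi y}{2h}.
\]
\end{lemma}

\begin{proof}
The left-hand side is subharmonic, the right-hand side is harmonic, and the inequality holds on the boundary.
\end{proof}

\section{A criterion for low zeros}

\begin{theorem}\label{criterion}
Fix $m\ge1$, $\lambda>\pi/4$ and $0<\alpha<1-\pi/(4\lambda)$. Let $X$ be sufficiently large in terms of these, and put $\delta=(\log\log X)^{-3}$. If $L\in\cS_m^*$ satisfies $C(L)\ge X$ and
\begin{equation}\label{hyp}
\delta\int_1^X|A(v,L)|\,\frac{\dd v}{v^{1+\delta}}\le\frac{\log C(L)}{16},
\end{equation}
then
\[
N\Big(\frac{\lambda}{\log\log X},L\Big)\ge(\log X)^\alpha.
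\]
\end{theorem}

\noindent{\sc Remark.} Condition \eqref{hyp} holds whenever $|A(v,L)|\le\frac1{16}\log C(L)$ for $v\le X$. Since $A(v,L)\ll v^{3/2}$, the choice $X=(\log C(L))^{1/2}$ is admissible for all large $C(L)$. This recovers the triple logarithm of \cite{Si,Z} in fixed degree. Applied to $\zeta(s+it)$, it gives \eqref{HH} with the same constant.

\begin{proof}[Proof of Theorem \ref{criterion}]
Put $\ell=\log C(L)$, $\LL=\log\log X$ and $M=(\log X)^\alpha$. Choose $\frac12<b<a<1$ and $0<\lambda'<\lambda$ so that
\[
\alpha':=1-\frac{\pi a}{2\lambda'}>\alpha,
\]
and let $h=\lambda'/\LL$. Implied constants may depend on these fixed parameters, and $o(1)$ refers to $X\to\infty$.

Suppose that $n=N(\lambda/\LL,L)$ is less than $M$. Define
\[
\Pi(w)=\prod_{|\gamma|\le\lambda/\LL}\big(\tfrac12+w-\rho\big),\qquad P(w)=w\int_1^XA(v,L)\,\frac{\dd v}{v^{1+w}},\qquad E(w)=\frac1\ell\Big\{\frac{L'}{L}\big(\tfrac12+w\big)+P(w)\Big\}.
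\]
By \eqref{hyp}, we have
\begin{equation}\label{P}
|P(w)|\le\frac{|w|}{16\,\delta}\,\ell\qquad(x\ge\delta).
\end{equation}
We will show that $E$ is small at a point close to $0$, and that this contradicts the functional equation.

\subsubsection*{Outside the critical strip}
For $x=3$, partial summation shows that $-L'/L(\frac12+w)$ is given by the integral defining $P(w)$, extended to infinity. Hence $E(w)\ll X^{-1}$ for $x=3$ and $|y|\le\frac12$. On the rectangle $b\le x\le3$, $|y|\le\frac12$, Lemma \ref{partial} and \eqref{P} give $E\ll\LL^3$. By Lemma \ref{rectangle}, there is a constant $c>0$ such that
\begin{equation}\label{right}
|E(a+iy)|\le X^{-c}\qquad(|y|\le\tfrac14).
\end{equation}

\subsubsection*{Crossing the critical strip}
Let $R(w)=\Xi'/\Xi(\frac12+w)-\Pi'/\Pi(w)$. By Lemma \ref{partial}, this function is holomorphic and is $O(\ell\LL)$ for $|x|\le3$ and $|y|\le h$. We have
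\begin{equation}\label{decomp}
\ell E(w)=R(w)+\frac{\Pi'}{\Pi}(w)-\frac{L_\infty'}{L_\infty}\big(\tfrac12+w\big)+P(w).
\end{equation}
Therefore $\Pi E$ is holomorphic on the rectangle $\delta\le x\le a$, $|y|\le h$. There $|\Pi|\le2^n$ and $|\Pi'|\le n2^n$, so that $\Pi E\ll2^n\LL^3$. For large $X$ it follows that $|\Pi E|\le e^M$ on this rectangle and, by \eqref{right}, that $|\Pi E|\le e^MX^{-c}$ on its right side. Since $e^{-\pi a/2h}\log X=(\log X)^{\alpha'}$, a second application of Lemma \ref{rectangle} yields
\begin{equation}\label{small}
\log|\Pi(x)E(x)|\le M-c\,\delta\,(\log X)^{\alpha'}\qquad(2\delta\le x\le4\delta).
\end{equation}

\subsubsection*{Near the central point}
Let $x_*$ be a point of $[2\delta,4\delta]$ at which
\[
|\Pi(x)|\exp(-M\LL x/\delta)
\]
is largest. As $\Pi$ is monic, Chebyshev's theorem provides a point of $[2\delta,3\delta]$ where $|\Pi|\ge(\delta/4)^n$. The maximum is thus at least $(\delta/4)^Me^{-3M\LL}$. The value at $4\delta$ is at most $2^Me^{-4M\LL}$, so $x_*<4\delta$ and the derivative at $x_*$ is not positive. We conclude that
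\begin{equation}\label{point}
|\Pi(x_*)|\ge(\delta/4)^Me^{-M\LL}\ge e^{-2M\LL}\qquad\text{and}\qquad\re\frac{\Pi'}{\Pi}(x_*)\le M\LL^4.
\end{equation}
Because $\alpha'>\alpha$, the first inequality and \eqref{small} show that $E(x_*)=o(1)$.

On the other hand, (iii) and the symmetry of the zeros under $\rho\mapsto1-\bar\rho$ imply that $\re R$ vanishes on the imaginary axis near $0$. Cauchy's estimate gives $R'\ll\ell\LL^2$ on $[0,4\delta]$, and so $\re R(x_*)\ll\ell/\LL$. We insert this, together with \eqref{stirling}, \eqref{P} and \eqref{point}, into \eqref{decomp}. As $\ell\ge\log X$, we obtain
\[
\re E(x_*)\le-\frac12+\frac14+o(1).
\]
This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{families}

We first pass from Theorem \ref{criterion} to a general family.

\begin{theorem}\label{family}
Fix $m\ge 1$, $K>0$, $\theta>0$, and positive $\lambda,\alpha,\beta$ satisfying \eqref{range}. Let $Y$ be sufficiently large in terms of these. Let $\nu$ be a measure on a set of functions $L\in\cS_m^*$ with $C(L)\ge Y^{1/2}$. Suppose that
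\begin{equation}\label{moments}
\Big(\int|A(v,L)|^{2k}\,\dd\nu(L)\Big)^{1/2k}\le K\sqrt k\,(\log v)^{3/2}
\end{equation}
for all integers $k\ge1$ and all $v\ge2$ with $v^k\le Y^\theta$. Then
\[
\nu\Big\{L:\ N\Big(\frac{\lambda}{\log\log Y},L\Big)<(\log Y)^\alpha\Big\}\le\exp\big(-(\log Y)^\beta\big).
\]
\end{theorem}

\begin{proof}
Choose $\tau$ with $\alpha+\pi/(4\lambda)<\tau<1-\beta$. Put $\log X=(\log Y)^\tau$ and $k=\lceil(\log Y)^\beta\rceil$. For large $Y$ we have $X^k\le Y^\theta$ and $X\le Y^{1/2}$. Let $I(L)$ be the left-hand side of \eqref{hyp}. By Minkowski's inequality and \eqref{moments}, the $L^{2k}(\nu)$-norm of $I$ is $O(\sqrt k\,\delta^{-3/2})$, which is $o(\log Y)$. Hence
\[
\nu\big\{L:\ I(L)>\tfrac1{32}\log Y\big\}\le e^{-2k}.
\]
Every other $L$ satisfies \eqref{hyp}. To these we apply Theorem \ref{criterion}, with $\lambda\tau$ and $\alpha/\tau$ in place of $\lambda$ and $\alpha$.
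\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The Rankin--Selberg theory gives
\begin{equation}\label{RS}
\sum_{n\le v}\frac{|\Lambda_L(n)|^2}{n}\ll(\log v)^2\qquad(v\ge2)
\end{equation}
for $L(s)=L(s,\pi)$; see \cite[Section 2.4]{RS}. For primitive $\chi$ modulo $q$, the function $L_\chi(s)=L(s,\pi\otimes\chi)$ belongs to $\cS_m^*$, has $C(L_\chi)\ge q$, and has coefficients $\Lambda_L(n)\chi(n)$. We give each $\chi$ the mass $1/q$, and take $Y=q$ and $\theta=\frac12$.

Write $A(v,L_\chi)=\sum_jA_j(\chi)$, where $A_j$ collects the terms with $n=p^j$ and $1\le j\le\log v/\log2$. Let $V_j$ be the corresponding part of the sum in \eqref{RS}. By the multinomial theorem,
\[
A_j(\chi)^k=\sum_{n\le v^k}b(n)\chi(n)\qquad\text{with}\qquad\sum_n|b(n)|^2\le k!\,V_j^k.
\]
If $v^k\le\sqrt q$, orthogonality over all characters modulo $q$ shows that the $L^{2k}(\nu)$-norm of $A_j$ is at most $(kV_j)^{1/2}$. Summing over $j$ with Cauchy's inequality and \eqref{RS}, we obtain \eqref{moments}. The result now follows from Theorem \ref{family}.
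\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We prove the statement for any fixed $L\in\cS_m$ that has $d\ge1$ and satisfies \eqref{RS}. If $H$ is large and $t\ge T\ge H$, then $L(s+it)$ belongs to $\cS_m^*$ and has analytic conductor at least $H^{1/2}$. Take $\dd\nu=\dd t/H$ on $[T,T+H]$, with $Y=H$ and $\theta=\frac12$. The preceding argument again gives \eqref{moments}, once orthogonality is replaced by the mean value theorem \cite{MV}
\[
\int_T^{T+H}\Big|\sum_{n\le H}b(n)n^{-it}\Big|^2\dd t\ll H\sum_{n\le H}|b(n)|^2.
\]
Theorem \ref{family} then applies.
\end{proof}

\section{Optimality of the constant}\label{optimal}

The following result shows that Theorem \ref{criterion} is false for every $\lambda<\pi/4$. This is so even if we ask for only one zero, take $X$ to be a small power of the conductor, and assume that the left-hand side of \eqref{hyp} vanishes.

\begin{theorem}\label{sharp}
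Let $0<\lambda<\pi/4$. There is a $\theta>0$ with the following property. For each sufficiently large integer $D$ there is an $L\in\cS_1^*$ with $C(L)=C=4^D$, which is a real polynomial in $2^{-s}$, such that
\[
\Lambda_L(n)=0\quad\text{for all }n\le C^\theta\qquad\text{and}\qquad N\Big(\frac{\lambda}{\log\log C},L\Big)=0.
\]
\end{theorem}

\begin{proof}
Put $\ell=\log C$, $\LL=\log\ell$ and $\varpi=2\pi/\log2$. We work on the cylinder $Z=\mathbb C/i\varpi\mathbb Z$, on which $e^{\pm\ell w/2}=2^{\pm Dw}$ is well defined. Fix $\lambda_1$ with $\lambda<\lambda_1<\pi/4$. We can then fix $\kappa>2$ and $0<\eta<\frac1{20}$ such that
\begin{equation}\label{kappa}
\kappa\,(\tfrac12-5\eta)>1\qquad\text{and}\qquad\kappa\,(\lambda_1+2\eta)<\frac\pi2.
\end{equation}
Below, $c,c_1,c_2,\varepsilon$ and the implied constants are positive and independent of $D$.

The plan is to join $e^{-\ell w/2}$ to $e^{\ell w/2}$ through a zero-free function on a thin strip. We then correct the result to a holomorphic function on $Z$ by H\"ormander's method.

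\subsubsection*{The function on the strip}
Let $Q(x)=|x|/2$ for $|x|\ge\eta$, and $Q(x)=(x^2+\eta^2)/4\eta$ for $|x|\le\eta$. This function is convex, its derivative is Lipschitz, and $Q''\ge1$ on $(-\eta,\eta)$. With $k=\kappa\LL$, define
\[
K(w)=c_0\,k\exp(-\cosh kw),\qquad g(w)=\int_{-\infty}^\infty Q(v)\,K(w-v)\,\dd v,
\]
where $c_0$ is chosen so that $\int_{\mathbb R}K=1$. By \eqref{kappa}, we have $K(w)\ll k\exp(-ce^{k|x|})$ on the strip
\[
\Sigma=\{w:\ |y|\le(\lambda_1+2\eta)/\LL\}.
\]
Thus $g$ is holomorphic and even on $\Sigma$, and real on the real axis. Shifting the contour shows that $\int K(w-v)\,\dd v=1$ and $\int vK(w-v)\,\dd v=w$. Expanding $Q(v)$ to first order at $v=x$, we get $g(w)=Q(x)+iyQ'(x)+O(\LL^{-2})$. In particular,
\begin{equation}\label{g1}
\re g(w)=Q(x)+O(\LL^{-2})\qquad(w\in\Sigma).
\end{equation}
Moreover, $Q(v)-v/2$ vanishes for $v\ge\eta$, and $e^{k(1/2-5\eta)}=\ell^{\kappa(1/2-5\eta)}$. So \eqref{kappa} also gives
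\begin{equation}\label{g2}
g(w)\mp\frac w2\ll\exp(-\ell^{1+\varepsilon})\qquad\big(w\in\Sigma,\ \ \tfrac12-4\eta\le\pm x\le1\big).
\end{equation}

\subsubsection*{The weight}
Put $h=\lambda_1/\LL$. Let $\DD\subset Z$ be the set of points at distance less than $\eta$ from the rectangle
\[
|x|\le\tfrac12-3\eta,\qquad h+\eta\le y\le\varpi-h-\eta.
\]
The complement of $\DD$ contains the strip $|y|\le h$ and the two ends $|x|\ge\frac12-2\eta$. The boundary of $\DD$ is of class $C^1$, and each of its points is touched from inside by a disc of radius $\eta$. Let $\varrho(w)$ be the distance from $w$ to $Z\setminus\DD$, and let $B$ be the disc of radius $\eta$ centered at $i\varpi/2$.

Let $V$ be the continuous function on $Z$ that vanishes outside $\DD$ and satisfies $\Delta V=-\mathbf 1_B$ in $\DD$. By Harnack's inequality, $V\gg1$ where $\varrho\ge\eta/2$. Comparison with $\log(\eta/|w-w_0|)$, where $w_0$ is the center of a touching disc, then yields
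\begin{equation}\label{V}
V(w)\ge c_1\,\varrho(w).
\end{equation}

Next, the function $\log|2^w+2^{-w}+2|/\log2$ is harmonic and equal to $|x|+O(1)$ outside $B$. On $Z\setminus\DD$, subtract from it the bounded harmonic function with the same values on $\partial\DD$. Call the difference $G$, and set $G=0$ on $\DD$. Then $G=|x|+O(1)$, and the maximum principle gives $G\ge\max(0,|x|-\frac12)$. Comparison with $\log(|w-w_0|/\eta)$ on the annulus $\eta\le|w-w_0|\le2\eta$ shows that $G(w)\le c_2\,\mathrm{dist}(w,\DD)$ near $\partial\DD$.

Set $\theta=c_1/4c_2$ and
\[
\Phi(w)=\ell\,\big\{Q(x)+V(w)-2\theta\,G(w)\big\}.
\]
This function is subharmonic on $Z$. Indeed, away from $\partial\DD$ its Laplacian is $\ell\,(Q''-\mathbf 1_B)\ge0$. At a point of $\partial\DD$, the function $V-2\theta G$ vanishes, while its mean over a circle of small radius $r$ is at least $(c_1-2\theta c_2)r/\pi+o(r)$, which is positive.

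\subsubsection*{The correction}
Choose a smooth $\phi:Z\to[0,1]$ that equals $1$ where $\varrho\le\eta/\LL$, is supported where $\varrho<2\eta/\LL$, and has $|\nabla\phi|\ll\LL$. The part of its support with $|x|\le\frac12-3\eta$ lies in $\Sigma$. On the support of $\phi$, define $\widetilde g=g$ for $|x|\le\frac12-4\eta$ and $\widetilde g=\pm w/2$ for $\pm x\ge\frac12-3\eta$. In between, interpolate with a fixed smooth partition of unity in $x$. Then
\[
f=\phi\,e^{\ell\widetilde g}
\]
is a smooth function on $Z$. We make these choices symmetrically, so that $f(-w)=f(w)$ and $f(\bar w)=\overline{f(w)}$.

There are two contributions to $\bar\partial f$, both supported in $|x|\le\frac12$. Where $\nabla\phi\ne0$, we have $\Phi\ge\ell Q+c_1\eta\ell/\LL$ by \eqref{V}, whereas $\re\ell\widetilde g=\ell Q+O(\ell/\LL^2)$ by \eqref{g1}. The contribution of $\bar\partial\widetilde g$ is smaller than any fixed power of $e^{-\ell}$, by \eqref{g2}. Hence
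\[
|\bar\partial f|\,e^{-\Phi}\ll e^{-c\ell/\LL}.
\]

H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} states that, if $\Phi$ is subharmonic on an open subset of the $z$-plane, then the equation $\partial u/\partial\bar z=\omega$ has a solution with
\[
\iint|u|^2e^{-2\Phi}(1+|z|^2)^{-2}\le\iint|\omega|^2e^{-2\Phi},
\]
provided that the right-hand side is finite. We apply it on $\mathbb C\setminus\{0\}$ with $z=2^w$. This produces a function $u$ such that $F=f-u$ is holomorphic on $Z$ and
\begin{equation}\label{u}
\iint_Z|u|^2e^{-2\Phi}\,4^{-|x|}\,\dd x\,\dd y\ll e^{-2c\ell/\LL}.
\end{equation}
The weight $\Phi$ is invariant under $w\mapsto-w$ and $w\mapsto\bar w$. After averaging $u$ over these symmetries, we may assume that $F$ is even and is real on the real axis.

\subsubsection*{Conclusion}
Let $w$ be at distance at least $1/\ell$ from $\DD$. Put $f_0=e^{\ell g}$ if $|x|\le\frac12-\frac72\eta$, and $f_0=e^{\pm\ell w/2}$ if $\pm x>\frac12-\frac72\eta$. On the disc of radius $1/\ell$ about $w$, we have $\phi=1$ and $V=0$, and $F-f_0$ is holomorphic. On this disc $f-f_0$ is either zero or negligible by \eqref{g2}. The mean value inequality and \eqref{u} therefore give
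\begin{equation}\label{F}
F(w)-f_0(w)\ll\ell\,2^{|x|}\exp\Big(\ell Q(x)-2\theta\ell\max(0,|x|-1)-\frac{c\,\ell}{\LL}\Big).
\end{equation}
Since $|f_0(w)|\ge\exp(\ell Q(x)-O(\ell/\LL^2))$, we see that $F(w)\ne0$ when $D$ is large. Thus $F$ has no zeros with $|y|\le\lambda/\LL$, and none with $|x|\ge\frac12-\eta$.

Now define $L(\frac12+w)=e^{-\ell w/2}F(w)$, which is a Laurent series in $2^{-s}$. For fixed $D$, the estimate \eqref{F} shows that $L(\frac12+w)=1+O((2C^{-2\theta})^{x})$ as $x\to+\infty$. As $F$ is even, it follows that $L$ is a real polynomial of degree $2D$ in $2^{-s}$ with constant term $1$. It also follows that the coefficient of $n^{-s}$ vanishes for $1<n\le C^\theta$, and so $\Lambda_L(n)=0$ for $n\le C^\theta$.

Properties (ii) and (iii) hold with $N=C$ and $d=0$, because $C^{s/2}L(s)=C^{1/4}F(w)$. Finally, let $\rho_1,\dots,\rho_{2D}$ represent the zeros of $L$ modulo $i\varpi$. For $2^j>C^\theta$ we have
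\begin{equation}\label{coeff}
|\Lambda_L(2^j)|=\log2\,\Big|\sum_{r=1}^{2D}2^{j\rho_r}\Big|\le\ell\,2^{j(1-\eta)}\le2^j\log2.
\end{equation}
This verifies (i) and completes the proof.
\end{proof}

\noindent{\sc Remarks.}

(i) The zeros of these functions have exactly the expected one-level density in a restricted range. Let $\psi(t)=\int\Psi(v)e^{itv}\,\dd v$, where $\Psi$ is smooth and supported in $[-\theta\log C,\theta\log C]$. Poisson summation gives
\[
\sum_\rho\psi\Big(\frac{\rho-\frac12}{i}\Big)=\frac{\log C}{2\pi}\int_{-\infty}^\infty\psi(t)\,\dd t.
\]
If the zeros were on the critical line, this identity would force a zero of height $O(1/\log C)$.

\smallskip

(ii) By \eqref{coeff}, the power $L^r$ still belongs to $\cS_1^*$ for $r\le C^{\theta\eta/2}$. It has conductor $C^r$, and its zeros are at the same points. Taking $r$ as large as allowed, we see that the individual bound $(\frac\pi4+o(1))/\log\log\log C(L)$ is also optimal in $\cS_1^*$.

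\smallskip

(iii) The only Euler factor of $L$ is a polynomial rather than the reciprocal of one, so $L$ lies outside the class considered in \cite{CCM}. Theorem \ref{sharp} limits what can be deduced from (i)--(iii) and \eqref{hyp}. It does not suggest that Theorems \ref{thm1} and \ref{thm2} give the true order for automorphic $L$-functions.

\section{Examples}

We close with three applications. All of them are unconditional.

\begin{example}
Suppose that $\pi$ satisfies the Ramanujan conjecture at the finite places, as do Dirichlet characters and holomorphic newforms. Then the constant in \eqref{RS} depends only on $m$, and Theorem \ref{thm2} is uniform in $\pi$. Let $C$ be the analytic conductor of $\pi$ and fix $0<\sigma\le1$. Let $q$ be a prime, not dividing the conductor of $\pi$, with $\log q\asymp(\log C)^\sigma$. As $C\to\infty$, almost all twists of $\pi$ modulo $q$ have a zero with
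\[
|\gamma|\le\Big(\frac{\pi}{4\sigma}+o(1)\Big)\frac1{\log\log C}.
\]
For $\sigma<1$ this family is smaller than every power of its conductor.
\end{example}

\smallskip

\begin{example}
Fix $r\ge1$, and let $f$ run over the normalized Hecke eigenforms of level one and large even weight $Y$. The function $L(s,\mathrm{sym}^rf)$ belongs to $\cS_{r+1}^*$ by the work of Newton and Thorne \cite{NT}, and its analytic conductor exceeds $Y^{1/2}$. Deligne's bound gives
\[
A\big(v,L(\cdot,\mathrm{sym}^rf)\big)=\sum_{p\le v}\frac{\lambda_f(p^r)\log p}{\sqrt p}+O_r(\log v).
\]
By the Eichler--Selberg trace formula, the average of $\lambda_f(n)$ is its expectation for the product of the $p$-adic Plancherel measures, up to an error $O(n/Y)$; see \cite{Se}. The $2k$-th power of the sum over $p$ expands into at most $((r+1)v)^{2k}$ terms $\lambda_f(n)$, each with $n\le v^{2kr}$ and with a coefficient of size at most $1$. The total error is therefore $O(1)$ when $v^k\le Y^\theta$ and $\theta=\theta(r)$ is small.

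In the Plancherel model the variables $\lambda_f(p^r)$ are independent, bounded by $r+1$, and of mean $O(1/p)$. Hoeffding's inequality now gives \eqref{moments}. Consequently, under \eqref{range}, all but a proportion $\exp(-(\log Y)^\beta)$ of the functions $L(s,\mathrm{sym}^rf)$ have at least $(\log Y)^\alpha$ zeros with $|\gamma|\le\lambda/\log\log Y$.
\end{example}

\smallskip

\begin{example}
Let $\zeta_{\mathbb K}(s)$ be the Dedekind zeta-function of a fixed number field of any degree, and let $\beta<\frac12$. The proof of Theorem \ref{thm1} applies to $\zeta_{\mathbb K}(s)$. Take $H=T$, take $\lambda$ slightly below $\pi/2$, and use an exponent slightly above $\beta$. A gap of length greater than $\pi/\log\log T$ then contributes $\gg1/\log\log T$ to the exceptional set. Hence, for large $T$,
\[
\gamma'-\gamma\le\frac{\pi}{\log\log T}
\]
for all but at most $T\exp(-(\log T)^\beta)$ pairs of consecutive ordinates of $\zeta_{\mathbb K}(s)$ in $[T,2T]$.
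\end{example}

\end{document}
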